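\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pdim}{\operatorname{Pdim}}
\newcommand{\OPEN}{\mathsf{OPEN}}
\newcommand{\CLOSED}{\mathsf{CLOSED}}

\begin{document}

\title{The Pseudo-Dimension of A* Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of sample instances needed to learn a heuristic for A* search on $n$ vertices is governed by a pseudo-dimension. Sakaue and Oki placed it between $\Omega(n)$ and $O(n^2\log n)$ and asked to close the gap. We prove that it is $O(n\log^2 n)$ for arbitrary nonnegative real edge weights and every performance measure, with or without reopening. For A* without reopening we give a matching lower bound, so the answer is $\Theta(n\log^2n)$. With reopening we raise the lower bound to $\Omega(n\log n)$. The upper bound comes from encoding a heuristic by spanning trees whose edges are nearby walls of a deformation of the braid arrangement.
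\end{abstract}

\section{Concepts and Backgrounds}
The purpose of this paper is to determine the pseudo-dimension of A* search with learned heuristic values. Our main tool is a description of a heuristic by a few labeled spanning trees, from which its behaviour on many instances can be nearly read off. All logarithms are to base $2$ unless written $\ln$.

Fix a vertex set $V=[n]$ with $n\ge2$ and a goal $t\in V$. An {\bf instance} $x$ consists of a simple directed graph on $V$, real edge weights $w(u,v)\ge0$, and a start vertex $s\ne t$ from which $t$ can be reached. A {\bf heuristic} is a vector $\rho\in\R^n$. The algorithm {\bf A*} of Hart, Nilsson and Raphael \cite{HNR} keeps two sets $\OPEN$ and $\CLOSED$, and a {\bf value} $g(v)$ for each vertex in them. It begins with $\OPEN=\{s\}$, $\CLOSED=\emptyset$ and $g(s)=0$, and repeats the following steps.
\begin{itemize}
\item[(i)] {\bf Select} the vertex $v\in\OPEN$ of least {\bf score} $g(v)+\rho_v$, breaking ties in favour of the smallest label. If $v=t$, stop and return the path given by the pointers.
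\item[(ii)] {\bf Expand} $v$. That is, move $v$ to $\CLOSED$, and for every edge $(v,u)$ such that $u$ has no value or $g(v)+w(v,u)<g(u)$, set $g(u)=g(v)+w(v,u)$, let $u$ point to $v$, and place $u$ in $\OPEN$, removing it from $\CLOSED$ if necessary.
\end{itemize}
This is A* {\bf with reopening}. In A* {\bf without reopening}, step (ii) ignores the edges $(v,u)$ with $u\in\CLOSED$. The second variant makes at most $n$ selections, whereas the first may make exponentially many \cite{Martelli}.

The {\bf execution} of A* is its sequence of selected vertices. Together with the instance, it determines all sets, values and pointers that occur. A {\bf utility} is a real function of the instance and the execution. Examples are the running time, the memory used, and the {\bf cost} of the returned path. Write $u_\rho(x)$ for the utility on $x$ under the heuristic $\rho$, and $\mathcal U=\{u_\rho\mid\rho\in\R^n\}$. Instances $x_1,\dots,x_N$ are {\bf shattered} by $\mathcal U$ if there are reals $z_1,\dots,z_N$ such that every subset of $[N]$ has the form $\{i\mid u_\rho(x_i)\ge z_i\}$ for some $\rho$. The {\bf pseudo-dimension} $\Pdim(\mathcal U)$ of Pollard \cite{Pollard} is the largest such $N$. Its role in learning is explained by the following classical result.

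\begin{theorem}\label{uniform}{\rm\cite{AB,Pollard}}
Suppose that the utility takes values in $[0,H]$, and let $0<\varepsilon\le H/2$ and $0<\eta<1$. For any distribution on instances, a sample of
\[
O\Big(\frac{H^2}{\varepsilon^2}\Big(\Pdim(\mathcal U)\log\frac H\varepsilon+\log\frac1\eta\Big)\Big)
\]
independent instances suffices to ensure that, with probability at least $1-\eta$, the sample mean of every $u_\rho$ is within $\varepsilon$ of its expectation.
\end{theorem}

Gupta and Roughgarden \cite{GR} introduced this approach to the selection of algorithms, and Balcan et al.\ \cite{Balcan} developed it into a general method. In 2022, Sakaue and Oki applied it to A*.

\begin{theorem}\label{SO}{\rm\cite{SO}}
For both variants of A* and every utility, $\Pdim(\mathcal U)=O(n^2\log n)$. If all edge weights are integers not exceeding $M$, then $\Pdim(\mathcal U)=O(n\log(nM))$. For the cost utility, $\Pdim(\mathcal U)=\Omega(n)$.
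\end{theorem}

They left the gap between $n$ and $n^2\log n$ as an open problem \cite[Section 6]{SO}. Futuhi and Sturtevant \cite{FS} later obtained smaller bounds under extra assumptions on the graphs or the heuristics, but to our knowledge the general bounds have not been improved. The difficulty is that every comparison made by A* is decided by a hyperplane
\[
\rho_u-\rho_v=\theta,
\]
where $\theta$ is a difference of two path lengths, and one instance may have $2^{\Theta(n\log n)}$ path lengths. Counting the regions cut out by all these hyperplanes gives the bound $O(n^2\log n)$. Sakaue and Oki remarked that an improvement would have to use special features of the hyperplanes, for instance that each involves only two variables.

Hyperplanes of this shape form a {\bf deformation of the braid arrangement}. The regions of many such arrangements are counted by labeled trees, see Postnikov and Stanley \cite{PS} and Bernardi \cite{Bernardi}. For the extended Shi arrangement, Fu, Wang and Zhu \cite{FWZ} encode a region by attaching each vertex along the wall of least positive slack. We also join vertices along walls of small slack. In our setting, however, naming a single wall exactly may take $\Theta(n\log n)$ bits, which is too many. We therefore choose the walls by multiplicative reweighting, a technique familiar from the spanning trees of low crossing number of Chazelle and Welzl \cite{CW}, and we pay for them by the growth of the components that they join.

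\section{Main Results}
Section 2.1 states our bounds for A*. Section 2.2 states the counting theorem behind the upper bound. The upper bound is deduced from it in Section 3, the counting theorem is proved in Section 4, and the lower bounds are proved in Section 5.

\subsection{Bounds for A*}
Our first result shows that the pseudo-dimension is almost linear, even when A* runs for exponentially many steps.

\begin{theorem}\label{Main-1}
For both variants of A*, arbitrary nonnegative real edge weights and every utility,
\[
\Pdim(\mathcal U)=O(n\log^2n).
\]
\end{theorem}

By Theorem \ref{uniform}, the factor $n^2\log n$ in the known sample bound for learning a heuristic can thus be replaced by $n\log^2n$. Our second result shows that both logarithms are needed.

\begin{theorem}\label{Main-2}
Let the utility be the cost of the returned path.
\begin{itemize}
\item[{\rm(a)}] For A* without reopening, $\Pdim(\mathcal U)=\Omega(n\log^2n)$.
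\item[{\rm(b)}] For both variants, $\Pdim(\mathcal U)=\Omega(n\log n)$, even if all edge weights are integers not exceeding $n$.
\end{itemize}
\end{theorem}

Combining these with the second statement of Theorem \ref{SO} gives the following.

\begin{corollary}\label{tight}
For the cost utility, A* without reopening has pseudo-dimension $\Theta(n\log^2n)$. If the edge weights are integers not exceeding $n^c$, for a constant $c\ge1$, then both variants have pseudo-dimension $\Theta(n\log n)$.
\end{corollary}

\begin{remark}
For A* with reopening and unrestricted weights, our results place the pseudo-dimension between $\Omega(n\log n)$ and $O(n\log^2n)$. We do not determine the remaining logarithmic factor in this case.
\end{remark}

\subsection{Counting the runs of priority procedures}
Apart from the shape of the hyperplanes, the counting argument uses only one property of the algorithm: no element is selected twice.

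\begin{definition}\label{procedure}
A {\bf priority procedure} $\pi$ on $V$ assigns to every sequence $\sigma$ of distinct elements of $V$ a set $O_\sigma\subseteq V$ of elements not occurring in $\sigma$, and an integer {\bf offset} $g_\sigma(u)$ to every $u\in O_\sigma$. A {\bf run} of $\pi$ is a sequence obtained from the empty sequence by repeatedly appending an element of $O_\sigma$ to the current sequence $\sigma$, until $O_\sigma=\emptyset$. For $\rho\in\R^n$, denote by $\pi(\rho)$ the run that always appends the element $u\in O_\sigma$ minimizing $g_\sigma(u)+\rho_u$, with ties broken in favour of the smallest label.
\end{definition}

The sets and offsets may depend on the history $\sigma$ in an arbitrary way.

\begin{theorem}\label{Main-3}
There is an absolute constant $C$ with the following property. If $B\ge1$ and $\pi_1,\dots,\pi_N$ are priority procedures on $V$ with offsets in $[-2^B,2^B]$, then
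\[
\#\big\{(\pi_1(\rho),\dots,\pi_N(\rho))\mid\rho\in\R^n\big\}\le N^{2n}(nB)^{Cn\log n}.
\]
\end{theorem}

Note that the bound involves the number of bits of the offsets, and not their magnitude.

\section{A* and Priority Procedures}
In this section we reduce A* to priority procedures and deduce Theorem \ref{Main-1} from Theorem \ref{Main-3}. We use throughout the standard fact that $k$ hyperplanes cut $\R^n$ into at most $\sum_{i\le n}\binom ki\le(k+1)^n$ regions.

Every value assigned by A* is the length of a walk from $s$, whose initial segments have as lengths earlier values of their endpoints. The values of a fixed vertex strictly decrease and the weights are nonnegative, so this walk is a simple path. Our first lemma is a simple case of the weight reduction of Frank and Tardos \cite{FT}.

\begin{lemma}\label{integer}
Given $N$ instances, the weights can be replaced by nonnegative integers with $(nN)^{O(1)}$ bits without changing the set of $N$-tuples of executions that occur as $\rho$ ranges over $\R^n$.
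\end{lemma}
\begin{proof}
List the weights of all instances as a vector $w\in\R^d$, where $d\le Nn^2$. For each $b\in\{-n,\dots,n\}^d$ impose on $z\in\R^d$ the condition $b\cdot z\ge1$, $b\cdot z=0$ or $b\cdot z\le-1$, according as $b\cdot w$ is positive, zero or negative. The resulting polyhedron contains a multiple of $w$ and lies in the nonnegative orthant, so it has a vertex. By Cramer's rule, a positive multiple $w'$ of this vertex is an integer vector with entries at most $d!\,n^d$. The numbers $b\cdot w'$ and $b\cdot w$ have the same sign for every $b$.

Prescribe the sequence of selected vertices in each instance. Each test in step (ii) concerns the sign of $b\cdot w$ for some $b\in\{0,\pm1\}^d$. By induction, $w$ and $w'$ therefore lead to the same sets, and to values that are lengths of the same paths. A heuristic produces the prescribed selections exactly when it satisfies a system of weak and strict inequalities, each bounding some $\rho_v-\rho_u$ above by some $b\cdot w$ with $b\in\{0,\pm1\}^d$. Such a system is solvable if and only if, around every simple cycle of inequalities, the sum of the bounds is nonnegative, and is positive when one of the inequalities is strict. A simple cycle has at most $n$ inequalities, so the answer is the same for $w$ and $w'$.
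\end{proof}

Call $\rho$ {\bf generic} if the fractional parts of its coordinates are $0,\frac1n,\dots,\frac{n-1}n$ in some order.

\begin{lemma}\label{generic}
For every $\rho\in\R^n$ there is a generic $\rho'$ such that, for all $u\ne v$ and all integers $a,a'$, the comparison of $a+\rho_u$ with $a'+\rho_v$, with ties broken by labels, has the same outcome as the comparison of $a+\rho'_u$ with $a'+\rho'_v$.
\end{lemma}
\begin{proof}
Keep the integer parts. Sort the vertices by fractional part, breaking ties by labels, and give the $k$-th vertex the fractional part $(k-1)/n$.
\end{proof}

With integer weights, A* without reopening is itself a priority procedure. Let $O_\sigma$ be the set $\OPEN$ after the selections $\sigma$ and let the offsets be the values, with $O_\sigma=\emptyset$ if $\sigma$ contains $t$ or is not a possible sequence of selections.

A* with reopening is not a priority procedure, but we show that it is governed by $n$ of them. Fix an instance with integer weights and a generic $\rho$. For $b\in V$ define the procedure $\pi_b$ as follows. Given $\sigma$, let $U$ consist of $b$ and the elements of $\sigma$. Let $O_\sigma$ be the set of $u\notin U$ that can be reached from $b$ by a path whose other vertices lie in $U$, and let $g_\sigma(u)$ be the least length of such a path. The run $\pi_b(\rho)$ lists all vertices $u\ne b$ reachable from $b$. Let $d(b,u)$ be the offset of $u$ at the step when it is appended. These integers depend only on the run.

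The {\bf key} of a walk $(q_0,\dots,q_l)$ with $l\ge1$ is
\[
\max_{1\le i\le l}\big(w(q_0,q_1)+\dots+w(q_{i-1},q_i)+\rho_{q_i}\big).
\]
For $u\ne b$ reachable from $b$, let $K(b,u)$ be the least key of a walk from $b$ to $u$. Minimax quantities of this kind are classical in the analysis of best-first search, see Dechter and Pearl \cite{DP}, and the procedure $\pi_b$ is close to Martelli's modification of A* \cite{Martelli}.

\begin{lemma}\label{key}
If $\pi_b(\rho)=(u_1,\dots,u_k)$, then $K(b,u_j)=\max_{i\le j}\big(d(b,u_i)+\rho_{u_i}\big)$ for all $j\in[k]$.
\end{lemma}
\begin{proof}
Put $U_i=\{b,u_1,\dots,u_i\}$. For $i\le j$, a walk from $b$ to $u_j$ must leave $U_{i-1}$. The first vertex outside $U_{i-1}$ was a candidate when $u_i$ was appended, so the key of the walk is at least $d(b,u_i)+\rho_{u_i}$.

Conversely, take a shortest path from $b$ to $u_j$ whose other vertices lie in $U_{j-1}$. If it passes through $u_i$, then its initial segment ending at $u_i$ has length at most $d(b,u_i)$, because $U_i\subseteq U_{j-1}$ for $i<j$. Its key is therefore at most the stated maximum.
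\end{proof}

Let $v_0=s,v_1,v_2,\dots$ be the execution of A* with reopening. Let $g_i$ be the value of $v_i$ at the $i$-th selection, and put $f_i=g_i+\rho_{v_i}$. No vertex is selected twice with the same value and $\rho$ is generic, so the scores $f_i$ are distinct.

\begin{lemma}\label{record}
Let $i<j$. Suppose that $f_k<f_j$ for all $i<k<j$, and that either $i=0$ or $f_j<f_i$. Then $v_j\ne v_i$ and $g_j=g_i+d(v_i,v_j)$.
\end{lemma}
\begin{proof}
For $k\ge1$, define the parent of $k$ to be the index of the expansion that gave $v_k$ the value $g_k$. From that expansion until selection $k$, the vertex $v_k$ stays in $\OPEN$ with score $f_k$. If $i<k\le j$, the parent of $k$ is at least $i$. Otherwise $i\ge1$ and $v_k$ was available at selection $i$, which gives $f_i\le f_k\le f_j$, a contradiction.

Following parents from any such $k$ thus leads to $i$. In particular $g_k\ge g_i$, so $v_i$ stays in $\CLOSED$ with value $g_i$ until selection $j$, and $v_j\ne v_i$. For $k=j$ the parents give a walk from $v_i$ to $v_j$ with key $f_j-g_i$. Hence $K(v_i,v_j)\le f_j-g_i$.

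Now let $(q_0,\dots,q_l)$ be any walk from $v_i$ to $v_j$, and let $\lambda_a$ be the length of its initial segment ending at $q_a$. Just before selection $j$, take the largest $a$ such that $q_a\in\CLOSED$ and $g(q_a)\le g_i+\lambda_a$. The index $a=0$ qualifies, and $a<l$ because $v_j\in\OPEN$. Since $q_a$ has been expanded with its current value, $g(q_{a+1})\le g_i+\lambda_{a+1}$. By the choice of $a$ we have $q_{a+1}\in\OPEN$. Therefore $f_j\le g_i+\lambda_{a+1}+\rho_{q_{a+1}}$, and so $f_j-g_i\le K(v_i,v_j)$.

By Lemma \ref{key}, we conclude that $g_j-g_i+\rho_{v_j}=d(v_i,u)+\rho_u$ for some $u$. Comparing fractional parts gives $u=v_j$.
\end{proof}

The {\bf type} of $\rho$ records, for each $b\in V$, the run $\pi_b(\rho)$ and the relative order of the numbers $\rho_b$ and $d(b,u)+\rho_u$, where $u$ ranges over that run.

\begin{proposition}\label{type}
Generic heuristics of the same type give the same execution of A* with reopening.
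\end{proposition}
\begin{proof}
Let $\rho$ and $\rho'$ have the same type. They have the same integers $d(b,u)$. The {\bf stack} before selection $j\ge1$ is the sequence $0=i_0<i_1<\dots<i_m=j-1$, where $i_1,\dots,i_m$ are the indices $i\in[j-1]$ with $f_i>f_k$ for all $i<k<j$. Thus $f_{i_1}>\dots>f_{i_m}$, and $f_{i_{l+1}}$ is the largest score with index strictly between $i_l$ and $j$. We show by induction on $j$ that $\rho$ and $\rho'$ have the same first $j$ selections and the same stack before selection $j$. The case $j=1$ is clear.

Assume the claim for $j$, so that both searches are in the same state, and put $b_l=v_{i_l}$. Lemma \ref{record} gives $g_{i_{l+1}}=g_{i_l}+d(b_l,b_{l+1})$ for $0\le l<m$. For a vertex in $\OPEN$, call the number of indices among $i_1,\dots,i_m$ whose score exceeds its own its {\bf slot}.

Let $u$ be the next selection under $\rho$, and let $l$ be its slot. Lemma \ref{record} applies to the indices $i_l<j$ and gives $g(u)=g_{i_l}+d(b_l,u)$. Hence the statement that $u$ has slot $l$ is equivalent to
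\[
\rho_{b_l}>d(b_l,u)+\rho_u>d(b_l,b_{l+1})+\rho_{b_{l+1}},
\]
where the first inequality is omitted if $l=0$ and the second if $l=m$. These inequalities belong to the type, so $u$ also has slot $l$ under $\rho'$. In the same way, the next selection $u'$ under $\rho'$ has the same slot $l'$ under both heuristics, and $g(u')=g_{i_{l'}}+d(b_{l'},u')$.

If $l\ne l'$, the vertex with the larger slot has the smaller score under both heuristics. This contradicts one of the two selections. So $l=l'$. Comparing the scores of $u$ and $u'$ now amounts to comparing $d(b_l,u)+\rho_u$ with $d(b_l,u')+\rho_{u'}$, which again belongs to the type. Hence $u=u'$, and the next stack is $(i_0,\dots,i_l,j)$ for both heuristics.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Main-1}.}
If $N$ instances are shattered, they have at least $2^N$ tuples of executions. To bound the number of tuples, we may assume by Lemmas \ref{integer} and \ref{generic} that the weights are integers and that $\rho$ is generic. All offsets are lengths of simple paths, so we may take $B=(nN)^{O(1)}$ in Theorem \ref{Main-3}.

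Without reopening, that theorem directly gives at most $(nN)^{O(n\log n)}$ tuples. With reopening, apply it to the $nN$ procedures $\pi_b$ of the $N$ instances. Once their runs are fixed, the types are determined by the position of $\rho$ relative to at most $Nn^3$ hyperplanes, none of which contains a generic vector. This contributes a factor of at most $(Nn^3+1)^n$. By Proposition \ref{type}, there are again at most $(nN)^{O(n\log n)}$ tuples.

In both cases $N=O(n\log n\cdot\log(nN))$, which implies $N=O(n\log^2n)$.\qed

\section{Proof of Theorem \ref{Main-3}}
We begin by restricting $\rho$ to a finite set. By Lemma \ref{generic} we may assume that $\rho$ is generic. If two consecutive coordinates in sorted order differ by more than $2^{B+1}+2$, subtracting $1$ from all coordinates above this gap changes no run. Adding an integer to all coordinates changes no run either. It therefore suffices to consider the set $X$ of generic vectors in $[0,2^{B+2}n]^n$. Note that $\ln|X|=(nB)^{O(1)}$.

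Let $\mathcal H$ be the disjoint union of the sets of runs of $\pi_1,\dots,\pi_N$. We say that $\rho$ {\bf realizes} the $N$ runs $\pi_i(\rho)\in\mathcal H$. Suppose that $v$ occurs in a run $h$ and that $\sigma$ is the part of $h$ before $v$. Put $O_h(v)=O_\sigma$, and for $u\in O_h(v)$ and $\xi\in\R^n$ put
\[
\theta_h(v,u)=g_\sigma(u)-g_\sigma(v),\qquad \Delta_h(v,u;\xi)=\theta_h(v,u)+\xi_u-\xi_v.
\]
For $u\ne v$ we call $\Delta_h(v,u;\xi)$ a {\bf slack} of $h$ and its zero set a {\bf wall} of $h$. At a point $\rho\in X$ every slack has absolute value at least $1/n$, and $\rho$ realizes $h$ if and only if all slacks of $h$ are positive.

The proof improves a probability distribution on $\mathcal H$ in $O(\log n)$ passes, until every realized run is fairly likely. One pass is described by the next proposition.

\begin{proposition}\label{halving}
For every probability distribution $P$ on $\mathcal H$ there is a family of $(nB)^{O(n)}$ probability distributions on $\mathcal H$ with the following property. For each $\rho\in X$, some member $P'$ of the family satisfies
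\[
P'(h)\ge\frac1N\sqrt{\frac{P(h)}e}\qquad\text{for all runs $h$ realized by $\rho$}.
\]
\end{proposition}

We need some notation for its proof. Put $\delta_r=2^r/(2n)$, and let $T$ be the least integer with $\delta_T\ge2^{B+2}n$, so that $T=O(B+\log n)$. For a partition $\Pi$ of $V$, write $\Pi(v)$ for the block containing $v$. Let $\Pi'$ be a partition obtained from $\Pi$ by merging blocks, and let $\delta>0$. Define the {\bf ambiguity} of a run $h$ at $\xi$ by
\[
A(h;\xi,\delta,\Pi,\Pi')=\sum_{v\in h}\log\frac{|S(v)|}{|\Pi(v)|},
\]
where $S(v)$ is the union of the blocks $\Pi(u)$ over all $u\in O_h(v)\cap\Pi'(v)$ with $|\Delta_h(v,u;\xi)|\le\delta$. The choice $u=v$ shows that $\Pi(v)\subseteq S(v)$, so the ambiguity lies in $[0,n\log n]$. We omit $\Pi'$ from the notation when $\Pi'=\{V\}$.

\begin{definition}\label{sketch}
A {\bf sketch} consists of a vector $\hat\rho\in\R^n$ and a chain of successively coarser partitions $\Pi_0,\dots,\Pi_T$, possibly with repetitions, where $\Pi_0$ consists of singletons and $\Pi_T=\{V\}$. It {\bf fits} $\rho$ if
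\[
\big|(\hat\rho_u-\hat\rho_v)-(\rho_u-\rho_v)\big|\le\delta_{r-1}/4\qquad\text{whenever } r\in[T]\text{ and }u\in\Pi_r(v).
\]
For $r\in[T]$ and $h\in\mathcal H$, put $k_r(h)=A(h;\hat\rho,\delta_{r-1}/4,\Pi_{r-1},\Pi_r)$.
\end{definition}

\begin{lemma}\label{decode}
Each sketch determines a probability distribution $P'$ on $\mathcal H$ such that
\[
P'(h)\ge\frac1N\,2^{-k_1(h)-\dots-k_T(h)}
\]
whenever $h$ is realized by a vector $\rho\in X$ that the sketch fits.
\end{lemma}
\begin{proof}
Choose $i\in[N]$ uniformly, and generate a run of $\pi_i$ as follows. Given the current sequence $\sigma$ with $O_\sigma\ne\emptyset$, put $\hat f(u)=g_\sigma(u)+\hat\rho_u$ and descend the chain of partitions, starting from the block $V$ of $\Pi_T$. At a block $D\in\Pi_r$ meeting $O_\sigma$, call a block of $\Pi_{r-1}$ inside $D$ eligible if it contains some $u\in O_\sigma$ with
\[
\hat f(u)\le\min_{D\cap O_\sigma}\hat f+\delta_{r-1}/4.
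\]
Move to an eligible block with probability proportional to its size. The descent ends at a single element of $O_\sigma$, which is appended to $\sigma$.

Suppose that the sketch fits $\rho$, that $\rho$ realizes $h$, and that $v$ follows $\sigma$ in $h$. Let $D=\Pi_r(v)$. For all $u\in D\cap O_\sigma$,
\[
\hat f(u)-\hat f(v)=\Delta_h(v,u;\hat\rho)\ge\Delta_h(v,u;\rho)-\delta_{r-1}/4\ge-\delta_{r-1}/4.
\]
Hence $\Pi_{r-1}(v)$ is eligible. Moreover, every eligible block contains some $u\in O_\sigma$ with $|\Delta_h(v,u;\hat\rho)|\le\delta_{r-1}/4$, so it lies in the set $S(v)$ appearing in $k_r(h)$. The descent therefore moves from $D$ to $\Pi_{r-1}(v)$ with probability at least $|\Pi_{r-1}(v)|/|S(v)|$. Multiplying over all $r$ and $v$ proves the lemma.
\end{proof}

\begin{lemma}\label{hitting}
Let $p$ be a probability distribution on a finite set, and let $\mathcal G$ be a nonempty family of subsets, each of probability at least $\mu>0$. Then some set of at most $1+\mu^{-1}\ln|\mathcal G|$ elements meets every member of $\mathcal G$.
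\end{lemma}
\begin{proof}
Draw $k=1+\lfloor\mu^{-1}\ln|\mathcal G|\rfloor$ independent samples from $p$. The expected number of members missed is at most $|\mathcal G|e^{-\mu k}<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{halving}]
Given $\rho\in X$, we first construct a sketch that fits it. We then show that the numbers $k_r(h)$ are small, and finally that only few sketches arise.

\smallskip
\noindent{\bf The construction.}
We grow a forest on $V$ in stages $r=1,\dots,T$, starting with no edges. An edge $(v,u)$ added in stage $r$ carries a label that approximates $\rho_u-\rho_v$ to within $\delta_{r-1}/(4n)$. Let $\Pi_r$ be the partition into components after stage $r$. The final forest will be a spanning tree, and we let $\hat\rho$ be the vector with $\hat\rho_1=0$ whose differences along the edges are the labels. Two vertices in a block of $\Pi_r$ are joined by fewer than $n$ edges from stages at most $r$. Hence the sketch fits $\rho$.

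The function $k_r$ involves only differences of $\hat\rho$ within blocks of $\Pi_r$, so it is known once stage $r$ is over. Define weights on $\mathcal H$ by
\[
W_0=W_1=P,\qquad W_{r+2}(h)=W_r(h)\,2^{4k_{r+1}(h)}\quad(0\le r<T),
\]
and write $|W_r|=\sum_hW_r(h)$. Then $W_r$ is known before stage $r$ begins.

Let $1\le r<T$. Stage $r$ consists of rounds, which are repeated until the current partition $\Pi$ into components satisfies
\begin{equation}\label{stable}
\sum_{h\in\mathcal H}W_r(h)\,2^{4A(h;\rho,\delta_r,\Pi)}\le\Big(1+\frac1n\Big)|W_r|.
\end{equation}
Suppose that \eqref{stable} fails. Put $p=W_r/|W_r|$, and for $a\in[n^2]$ and $\xi\in X$ put
\[
G_a(\xi)=\{h\in\mathcal H\mid a-1<A(h;\xi,\delta_r,\Pi)\le a\}.
\]
Then
\[
\sum_{a=1}^{n^2}2^{4a}p(G_a(\rho))\ge\sum_hp(h)\big(2^{4A(h;\rho,\delta_r,\Pi)}-1\big)>\frac1n,
\]
so we can choose $a$ with $p(G_a(\rho))\ge2^{-4a}n^{-3}$. By Lemma \ref{hitting}, there is a list of at most $1+2^{4a}n^3\ln|X|$ runs that meets every set $G_a(\xi)$, $\xi\in X$, of probability at least $2^{-4a}n^{-3}$. We fix such a list once and for all as a function of $(r,a,W_r,\Pi)$. It does not otherwise depend on $\rho$.

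Pick a run $h\in G_a(\rho)$ from the list. Among the pairs $(v,u)$ with $v\in h$, $u\in O_h(v)\setminus\{v\}$ and $|\Delta_h(v,u;\rho)|\le\delta_r$, add to the forest a maximal set that creates no cycle. Since $\delta_r=2\delta_{r-1}$, each new edge can be given a label of the required accuracy of the form
\begin{equation}\label{label}
-\theta_h(v,u)+\frac{j\,\delta_{r-1}}{4n},\qquad j\in\mathbb Z,\quad|j|\le8n.
\end{equation}
This ends the round. It adds at least one edge because the ambiguity of $h$ is positive, so the stage terminates.

In stage $T$ we complete the forest to a spanning tree arbitrarily. As $|\rho_u-\rho_v|\le\delta_T$, the new edges can be labeled as in \eqref{label} with $0$ in place of $\theta_h(v,u)$.

\smallskip
\noindent{\bf The numbers $k_r(h)$ are small.}
Let $0\le r<T$. Inequality \eqref{stable} holds for $\Pi=\Pi_r$. For $r\ge1$ this is how the stage ends, and for $r=0$ all ambiguities vanish because $\delta_0<1/n$.

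If $u\in O_h(v)\cap\Pi_{r+1}(v)$ and $|\Delta_h(v,u;\hat\rho)|\le\delta_r/4$, then $|\Delta_h(v,u;\rho)|\le\delta_r/2$. Thus
\[
k_{r+1}(h)\le A(h;\rho,\delta_r,\Pi_r)\qquad\text{for every }h\in\mathcal H,
\]
and \eqref{stable} gives $|W_{r+2}|\le(1+1/n)|W_r|$. If $\Pi_{r+1}=\Pi_r$, then $k_{r+1}=0$ and $W_{r+2}=W_r$. The partition changes at most $n-1$ times, so $|W_T|$ and $|W_{T+1}|$ are at most $e$. Consequently
\[
P(h)^2\,2^{4(k_1(h)+\dots+k_T(h))}=W_T(h)\,W_{T+1}(h)\le e^2.
\]
By Lemma \ref{decode}, the distribution $P'$ of the sketch satisfies the required inequality.

\smallskip
\noindent{\bf Few sketches arise.}
For each round, record $r$, $a$, the position of $h$ in its list, and the added edges with their integers $j$. Record also the edges of stage $T$ with their integers $j$. From this record the sketch can be rebuilt without knowing $\rho$. Indeed, at each round the earlier part of the record determines $W_r$ and $\Pi$, hence the list, the run $h$ and the new labels.

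There are at most $n-1$ rounds and exactly $n-1$ edges. So there are $(nT)^{O(n)}$ possibilities for everything in the record except the positions in the lists. To count these, consider
\[
\Phi(\Pi)=\sum_{v\in V}\log|\Pi(v)|\in[0,n\log n].
\]
After a round, the block of each $v\in h$ contains the set $S(v)$ appearing in $A(h;\rho,\delta_r,\Pi)$. No block shrinks, and {\em each vertex occurs in $h$ at most once}. Hence $\Phi$ increases by at least $A(h;\rho,\delta_r,\Pi)>a-1$. The sum of the numbers $a$ over all rounds is therefore at most $n\log n+n$, and the number of possible sequences of positions is at most
\[
2^{4(n\log n+n)}\big(1+n^3\ln|X|\big)^n=(nB)^{O(n)}.
\]
Altogether $(nB)^{O(n)}$ sketches arise, and their distributions form the required family.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Main-3}.}
Let $P_0$ be the distribution that chooses $i\in[N]$ uniformly and then appends a uniform element of $O_\sigma$ at every step. Then $P_0(h)\ge1/(Nn^n)$ for all $h$. Given $\rho\in X$, apply Proposition \ref{halving} repeatedly to obtain $P_1,\dots,P_J$, where $J=\lceil2\log n\rceil$. Let $\lambda_j$ be the maximum of $-\log P_j(h)$ over the runs realized by $\rho$. Then $\lambda_{j+1}\le\lambda_j/2+\log N+1$, so
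\[
\lambda_J\le2\log N+2+2^{-J}n\log n\le2\log N+3.
\]
Thus every run realized by $\rho$ has $P_J(h)\ge1/(8N^2)$.

As $\rho$ varies, there are $(nB)^{O(n\log n)}$ possibilities for $P_J$. For each of them, at most $8N^2$ runs have probability at least $1/(8N^2)$, and these runs have at most $8N^2n^2$ walls. The region of this arrangement containing $\rho$ tells which of these runs are realized, and hence determines $(\pi_1(\rho),\dots,\pi_N(\rho))$. The number of tuples is therefore at most
\[
(nB)^{O(n\log n)}(8N^2n^2+1)^n\le N^{2n}(nB)^{Cn\log n}
\]
for a suitable constant $C$.\qed

\section{Proof of Theorem \ref{Main-2}}
Both constructions store digits in the heuristic and use an instance to extract one bit, in the spirit of the bit extraction of Bartlett, Maiorov and Meir \cite{BMM} for neural networks. We assume that $n$ is large. Vertices not mentioned in an instance are isolated in it.

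\subsection{Proof of part (a)}
A data vertex will store $\Theta(\log n)$ digits of $\Theta(\log n)$ bits each. It can be selected only once, and this reveals one digit, provided that the preceding digits are known. We arrange for each of those digits to be stored at a second vertex as well.

Choose $m$ with $2^m\le n/2<2^{m+1}$, and put $L=\lfloor m/2\rfloor$, $q=2^L$ and $\Lambda=4q$. We use the following vertices:
\begin{itemize}
\item the {\bf data vertices} $y\in\mathbb F_2^m$;
\item the {\bf clocks} $c_{\tau,j}$ and {\bf junctions} $z_\tau$, for $1\le\tau\le q/2$ and $0\le j<q$;
\item the start $s=z_0$, the goal $t$, and two vertices $o_0,o_1$.
\end{itemize}
Their number is $2^m+q(q+1)/2+4\le n$. Let $e_1,\dots,e_m$ be the standard basis of $\mathbb F_2^m$. A {\bf table} is a family of digits $a(y,\ell)\in\{0,\dots,q-1\}$, for $y\in\mathbb F_2^m$ and $\ell\in[L]$, such that
\begin{equation}\label{share}
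a(y+e_\ell,\ell)=a(y,\ell).
\end{equation}
It has $L2^{m-1}$ independent digits of $L$ bits each. Given a table, put
\[
\alpha_y=\sum_{\ell=1}^La(y,\ell)q^{-\ell}+\tfrac12q^{-L}\in(0,1),
\]
and define its heuristic by
\[
\rho_y=\Lambda+\alpha_y,\quad\rho_{c_{\tau,j}}=0,\quad\rho_{z_\tau}=2\Lambda,\quad\rho_{o_0}=\rho_{o_1}=1,\quad\rho_t=-2\Lambda.
\]

\begin{proposition}\label{read}
For every $y\in\mathbb F_2^m$, $\ell\in[L]$ and $\varphi:\{0,\dots,q-1\}\to\{0,1\}$, there are an instance and a threshold with the following property. For every table, A* without reopening returns a path whose cost is at least the threshold if and only if $\varphi(a(y,\ell))=1$.
\end{proposition}

Letting $\varphi$ range over the $L$ binary digits of its argument, we obtain one instance for each independent bit of the table. These $L^22^{m-1}=\Omega(n\log^2n)$ instances are shattered, which proves part (a).

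\begin{proof}[Proof of Proposition \ref{read}]
Define a sequence of pairs recursively as the concatenation
\[
\Sigma(y,\ell)=\Sigma(y+e_1,1),\ \Sigma(y+e_2,2),\ \dots,\ \Sigma(y+e_{\ell-1},\ell-1),\ (y,\ell).
\]
By induction it has length $R=2^{\ell-1}\le q/2$, and its first coordinates list the elements of $y+\operatorname{span}(e_1,\dots,e_{\ell-1})$ once each. Write its terms as $(y_\tau,\ell_\tau)$ for $\tau\in[R]$, and put $\beta(\tau)=\tau-2^{\ell_\tau-1}$. The terms with indices $\beta(\tau)+1,\dots,\tau$ form $\Sigma(y_\tau,\ell_\tau)$.

Given a table, define $\mu_0=0$ and
\[
\mu_\tau=\mu_{\beta(\tau)}+a(y_\tau,\ell_\tau)\,q^{-\ell_\tau}.
\]
Clearly $0\le\mu_\tau\le q/2$. For $i<\ell_\tau$, the value of $\mu$ at the end of the $i$-th part of $\Sigma(y_\tau,\ell_\tau)$ exceeds its value just before that part by $a(y_\tau+e_i,i)q^{-i}$. Hence \eqref{share} gives
\begin{equation}\label{prefix}
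\mu_{\tau-1}=\mu_{\beta(\tau)}+\sum_{i<\ell_\tau}a(y_\tau,i)\,q^{-i}.
\end{equation}

Put $G_\tau=4\Lambda\tau$. The instance has the following edges, where $0\le j<q$. They do not depend on the table.
\[
\begin{array}{lll}
\text{edge}&\text{weight}&\text{range}\\ \hline
z_{\beta(\tau)}\to y_\tau&G_\tau-G_{\beta(\tau)}&1\le\tau\le R\\
z_{\tau-1}\to c_{\tau,j}&5\Lambda+(j+1)q^{-\ell_\tau}&1\le\tau\le R\\
y_\tau\to c_{\tau,j}&0&1\le\tau<R\\
c_{\tau,j}\to z_\tau&jq^{-\ell_\tau}&1\le\tau<R\\
y_R\to c_{R,j}&2j&\\
c_{R,j}\to o_{\varphi(j)}&0&\\
o_i\to t&i\Lambda&i=0,1
\end{array}
\]

We claim that the junctions $z_0,\dots,z_{R-1}$ are expanded in this order, that $z_\tau$ is expanded with value $G_\tau+\mu_\tau$, and that just before its expansion all other vertices of $\OPEN$ are data vertices $y_{\tau'}$ with $\tau'>\tau$. This is clear for $z_0$. Suppose that it holds up to $z_{\tau-1}$, where $\tau\le R$, and abbreviate $a=a(y_\tau,\ell_\tau)$ and $\beta=\beta(\tau)$.

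After the expansion of $z_{\tau-1}$, the set $\OPEN$ consists of $y_\tau$, the clocks $c_{\tau,j}$, and possibly some $y_{\tau'}$ with $\tau'>\tau$. The latter have scores at least $G_\tau+5\Lambda$, larger than every score considered below. The vertex $y_\tau$ has value $G_\tau+\mu_\beta$. The scores of $y_\tau$ and $c_{\tau,j}$ are respectively
\[
G_\tau+\Lambda+\mu_\beta+\alpha_{y_\tau}\qquad\text{and}\qquad G_\tau+\Lambda+\mu_{\tau-1}+(j+1)q^{-\ell_\tau}.
\]
By \eqref{prefix}, the number $\mu_\beta+\alpha_{y_\tau}-\mu_{\tau-1}$ lies strictly between $aq^{-\ell_\tau}$ and $(a+1)q^{-\ell_\tau}$. So the clocks with $j<a$ have smaller scores than $y_\tau$, and those with $j\ge a$ have larger scores.

Suppose that $\tau<R$. The clocks with $j<a$ are expanded first. They can give $z_\tau$ only scores above $G_\tau+3\Lambda$, so $y_\tau$ is expanded next. This lowers the values of the clocks with $j\ge a$ to $G_\tau+\mu_\beta$. {\em The clocks with $j<a$ are not reopened.} The remaining clocks are now expanded before $z_\tau$, whose score always exceeds theirs. They leave $z_\tau$ with the value
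\[
G_\tau+\mu_\beta+\min_{j\ge a}jq^{-\ell_\tau}=G_\tau+\mu_\tau.
\]
Then $z_\tau$ is selected, which proves the claim.

Finally let $\tau=R$, so that $(y_R,\ell_R)=(y,\ell)$ and $\beta=0$. The score of $y$ is less than $G_R+\Lambda+1$. The clocks with $j<a$ are again expanded first. They can give $o_0$ and $o_1$ only scores above $G_R+\Lambda+1$, so $y$ is expanded next, and each clock with $j\ge a$ receives the value $G_R+2j$. Then $c_{R,a}$ is expanded. It gives $o_{\varphi(a)}$ the score $G_R+2a+1$, which is the least in $\OPEN$. So $o_{\varphi(a)}$ is expanded, after which $t$ has the least score. The returned path is $s,y,c_{R,a},o_{\varphi(a)},t$, and its cost is
\[
G_R+2a+\varphi(a)\Lambda.
\]
Since $2a<\Lambda$, this is at least $G_R+\Lambda$ exactly when $\varphi(a)=1$.
\end{proof}

\begin{example}
For $\ell=3$ we have
\[
\Sigma(y,3)=(y+e_1,1),\ (y+e_1+e_2,1),\ (y+e_2,2),\ (y,3),
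\]
and $\beta$ takes the values $0,1,1,0$. The first step gives $\mu_1=a(y,1)/q$. The second adds $a(y+e_2,1)/q$, which positions the clocks for reading the second digit of $y+e_2$. The third step reads that digit and adds it to $\mu_1$ rather than to $\mu_2$, giving $\mu_3=a(y,1)/q+a(y,2)/q^2$. The auxiliary digit has been discarded, and the clocks of the last step are positioned for reading $a(y,3)$.
\end{example}

\subsection{Proof of part (b)}
Let $q$ be the power of $2$ with $n/16<q\le n/8$, and put $M=2q+2$. We use the vertices $s,t$, the clocks $c_j,c'_j$ for $0\le j<q$, and the data vertices $y_i,y'_i$ for $i\in[q]$. Given digits $a_1,\dots,a_q\in\{0,\dots,q-1\}$, put $\rho_s=0$, $\rho_t=-2M$ and
\begin{align*}
\rho_{c_j}&=2M(q+j),&\rho_{y_i}&=2M(q+a_i)+M,\\
\rho_{c'_j}&=2Mj,&\rho_{y'_i}&=2M(q-1-a_i)+M.
\end{align*}
For $i\in[q]$ and $\varphi:\{0,\dots,q-1\}\to\{0,1\}$, consider the instance with edges $s\to c_j$, $y_i\to c'_j$ and $y'_i\to t$ of weight $0$, edges $c_j\to y_i$ of weight $2(q-j)+\varphi(j)$, and edges $c'_j\to y'_i$ of weight $2(q-j)$. The last two families of weights are strictly decreasing in $j$. All weights are integers less than $M\le n$.

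Write $a=a_i$. Whenever $y_i$ is in $\OPEN$, its score lies strictly between $2M(q+a)$ and $2M(q+a+1)$. So A* expands $s,c_0,\dots,c_a$ and then $y_i$, with value $2(q-a)+\varphi(a)$. The remaining clocks $c_j$ have scores at least $2M(q+1)$, which exceeds all subsequent scores. In the same way A* then expands $c'_0,\dots,c'_{q-1-a}$ and $y'_i$, and selects $t$. No vertex of $\CLOSED$ is ever offered a smaller value, so the two variants agree. The returned path has cost
\[
2(q-a)+\varphi(a)+2(a+1)=2q+2+\varphi(a_i).
\]
Letting $\varphi$ range over the $\log q$ binary digits, we obtain $q\log q=\Omega(n\log n)$ shattered instances. This completes the proof of Theorem \ref{Main-2}.\qed

\begin{remark}
Multiplying the weights and heuristics of Section 5.1 by $q^L$ gives integer weights with $O(\log^2n)$ bits. Hence the factor $(nB)^{Cn\log n}$ in Theorem \ref{Main-3} is optimal up to the constant $C$ when $N$ and $B$ are suitable polynomials in $n$. That construction relies on closed clocks staying closed. It would be interesting to know whether reopening lowers the pseudo-dimension to $\Theta(n\log n)$.
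\end{remark}

\end{document}
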